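\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\del{\partial}
\def\nab{\nabla}
\def\nz{\nabla^{(0)}}
\def\Rz{R^{(0)}}
\def\eps{\epsilon}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\cA{{\cal A}}

\begin{document}

\begin{center}
{\large\bf The first order formalism corresponding to an arbitrary\\
higher-curvature gravity in the second order formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\[2mm]
Every metric theory whose Lagrangian is a function $F$ of the Riemann tensor is
shown to have an equivalent first order form in any dimension $n\ge3$. The only
variables are the undifferentiated metric and an affine connection. The
equivalence holds for arbitrary matter coupled to the metric, under a
nondegeneracy condition which for $F(R)$ is $F'\neq0$. For $n=4$ the Lagrangian
is given in closed form. In other dimensions it is defined by an algebraic
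equation, solved around vanishing torsion. A purely affine form follows near
nondegenerate (anti-)de Sitter vacua. We also show that no first order
Lagrangian with a symmetric connection reproduces a nonlinear $F(R)$ for
$n\ge4$, and that for $n\ge5$ the derivative of the torsion must appear.

\section{Introduction}

Nonlinear functions of the curvature enter the gravitational action for several
reasons. They are generated by quantum corrections, they improve the
ultraviolet behaviour \cite{Stelle}, and they give a successful model of the
early universe \cite{Star}. Once they are admitted, the choice of variational
principle matters. In the second order formalism only the metric is varied, and
the field equations are in general of fourth order. In the first order
(Palatini) formalism the connection is varied independently, and the
gravitational Lagrangian contains no derivative of the metric. For a function
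of the scalar curvature the first choice gives a propagating scalar, while the
second gives Einstein gravity with modified matter couplings \cite{Flan,Sot}.
The latter statement extends to functions of the symmetrized Ricci tensor
\cite{AOR}.

Ezawa et al.\ \cite{Ez} asked which Lagrangians of the two formalisms
correspond to each other. By a curvature dependent conformal transformation
they assigned to a first order $f(R)$ the second order $F(\bar R)$ with
$F(\bar R)/\bar R^{n/2}=f(R)/R^{n/2}$. These two actions take the same value,
but they do not have the same solutions. In vacuum the first order equations
make $R$, and hence $\bar R$, constant when the zeros of $Rf'-nf/2$ are
isolated, whereas $\bar R$ propagates when $F''\ne0$.

Later work showed that, among Lagrangians built from the metric and the Riemann
tensor, the Christoffel symbol solves the connection equation identically only
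in Lovelock gravity \cite{Lov}. Other metric theories are recovered if one adds
a Lagrange multiplier field imposing metricity \cite{Mult}, or allows the
Levi-Civita curvature in the Lagrangian \cite{PS}. Without these devices, the
closest results known to us concern a single scalar mode in four dimensions.
L\aa ngvik et al.\ \cite{LORR} found couplings of a scalar field to the Holst
and Nieh--Yan terms which reproduce its metric non-minimal coupling. The
Starobinsky model is obtained in Einstein--Cartan gravity in a similar way (see
\cite{HHM} and references therein).

In this paper we construct a first order Lagrangian for every function of the
full Riemann tensor, in every dimension $n\ge3$. The metric is the same in both
formalisms and no field is added to the metric and the connection. The
mechanism is that of the multiplier method \cite{Mult}, but the multiplier is
supplied by the torsion. In section 2 we find which types of first order
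Lagrangian cannot work. In section 3 we give the construction and examples.

\section{Scope of the first order formalism}

The second order theory is defined by
$$
S_2=\int\sqrt{-g}\,F(g_{ab},\Rz_{abcd})\,d^nx,\qquad
P^{abcd}\equiv{\del F\over\del R_{abcd}} .                        \eqno(1)
$$
Here $F$ is a smooth scalar, $P$ has all the algebraic symmetries of a Riemann
tensor, and $^{(0)}$ marks Levi-Civita quantities. The signature is
$(-+\cdots+)$. For an independent connection we put
$\nab_cV^a=\del_cV^a+\Gamma^a{}_{bc}V^b$ and
$$
R^a{}_{bcd}=\del_c\Gamma^a{}_{bd}+\Gamma^a{}_{ec}\Gamma^e{}_{bd}
-(c\leftrightarrow d),\quad
T^a{}_{bc}=\Gamma^a{}_{bc}-\Gamma^a{}_{cb},\quad T_c=T^a{}_{ac}.   \eqno(2)
$$
A first order action is
$$
S_1=\int\sqrt{-g}\,f(g,\Gamma,\del\Gamma)\,d^nx ,                  \eqno(3)
$$
with $f$ a smooth scalar. We distinguish four types:
\begin{quote}
I.\quad $\Gamma$ is symmetric and $f=f(g,R^a{}_{bcd})$;\\
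II.\quad $\Gamma$ is general and $f=f(g,R^a{}_{bcd})$;\\
III.\quad $\Gamma$ is general and $f=f(g,R^a{}_{bcd},T)$;\\
IV.\quad $\Gamma$ is general and $f=f(g,R^a{}_{bcd},T,\nab T)$.
\end{quote}

By an open set of metrics we mean one defined by an open condition on $g$ and
finitely many of its derivatives at each point. We call $f$ a {\it first order
form} of $F$ on such a set if there is a local covariant expression $\Gamma[g]$
for which
$$
{\delta S_1\over\delta\Gamma}=0,\qquad
{\delta S_1\over\delta g}={\delta S_2\over\delta g}
\qquad\mbox{at }\Gamma=\Gamma[g].                                  \eqno(4)
$$
For any matter action $S_m[g,\psi]$, each solution of $S_2+S_m$ in the set then
gives a solution of $S_1+S_m$. If $\Gamma[g]$ is also the only solution of the
connection equation, the two theories are equivalent. By the chain rule, the
second equation of (4) follows from the first whenever
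$S_1[g,\Gamma[g]]=S_2[g]$ up to a boundary term.

A necessary condition for (4) comes from the flat Robertson--Walker metric
$ds^2=-dt^2+a(t)^2dx^idx^i$. Let $f$ be of type I with $n\ge4$, or of type II
or III with $n\ge5$. By covariance $\Gamma[g]$ is invariant under spatial
translations and rotations, so its components are
$$
\Gamma^0{}_{00}=w,\quad \Gamma^i{}_{j0}=z\delta^i_j,\quad
\Gamma^0{}_{ij}=u\delta_{ij},\quad \Gamma^i{}_{0j}=v\delta^i_j ,   \eqno(5)
$$
with $u,v,w,z$ depending on $t$ only. For $n=4$ rotations would also allow
$\Gamma^i{}_{jk}\propto\eps_{ijk}$, but this is excluded for type I, where
moreover $z=v$. The nonvanishing curvature and torsion components are
$$
\begin{array}{ll}
R^0{}_{i0j}=U\delta_{ij},\ \ U=\dot u+(w-z)u,\quad &
R^i{}_{jkl}=uv(\delta^i_k\delta_{jl}-\delta^i_l\delta_{jk}),\\[2mm]
R^i{}_{00j}=V\delta^i_j,\ \ V=\dot v-(w-z)v, &
T^i{}_{j0}=(z-v)\delta^i_j .
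\end{array}                                                        \eqno(6)
$$
Hence $\ell_1=\sqrt{-g}f$ is a function of $a$, $z-v$, $uv$, $U$ and $V$. The
component $w$ occurs only in $U$ and $V$, and the connection equation implies
$$
u\,{\del\ell_1\over\del U}=v\,{\del\ell_1\over\del V}.             \eqno(7)
$$

We now compare the symplectic forms of the two actions, defined from their
boundary terms as in \cite{LW}. Put
$\ell_2(a,\dot a,\ddot a)=\sqrt{-g}F$ and evaluate $\ell_1$ at $\Gamma[g]$. By
(4), an arbitrary variation of $a(t)$ gives
$\delta\ell_r=E\,\delta a+d\theta_r/dt$ for $r=1,2$, with the same $E$ and with
$$
\theta_1={\del\ell_1\over\del U}\delta u+{\del\ell_1\over\del V}\delta v,
\qquad
\theta_2=\left({\del\ell_2\over\del\dot a}
-{d\over dt}{\del\ell_2\over\del\ddot a}\right)\delta a
+{\del\ell_2\over\del\ddot a}\delta\dot a .                        \eqno(8)
$$
We regard these as 1-forms in the variables $a,\dot a,\ddot a,\dots$, and put
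$\omega_r=\delta\theta_r$. Then $d(\omega_1-\omega_2)/dt=0$ identically.

This forces $\omega_1=\omega_2$. Otherwise let $\delta a^{(k)}$ be the highest
differential in the difference, and write the difference as
$\delta a^{(k)}\wedge\alpha+\beta$, where $\alpha\ne0$ and $\beta$ contain only
lower differentials. Its time derivative contains
$\delta a^{(k+1)}\wedge\alpha$, which no other term can cancel.

Where $(u,v)\neq(0,0)$, equation (7) gives $\theta_1=p\,\delta(uv)$ for some
function $p$. On an open set where $u=v=0$ we have $\theta_1=0$. By continuity
$\omega_1\wedge\omega_1=0$ everywhere. On the other hand
$$
\omega_2\wedge\omega_2=\pm2\left({\del^2\ell_2\over\del\ddot a^2}\right)^2
\delta a\wedge\delta\dot a\wedge\delta\ddot a\wedge\delta a^{(3)} . \eqno(9)
$$
For $F=F(R)$ we have $\Rz=2(n-1)\ddot a/a+(n-1)(n-2)\dot a^2/a^2$, so that
$\del^2\ell_2/\del\ddot a^2=4(n-1)^2a^{n-3}F''$. Thus we have proved the
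following.

\medskip\noindent{\bf Result 1.} {\it Let $f$ be of type I with $n\ge4$, or of
type II or III with $n\ge5$. Then $f$ is not a first order form of $F$ on any
open set containing a flat Robertson--Walker metric with
$\del^2\ell_2/\del\ddot a^2\neq0$. For $F(R)$ this condition is $F''\neq0$.}

\medskip
For homogeneous isotropic fields all these first order theories have at most
one canonical pair, $(uv,p)$, as Einstein gravity does. In this sector the
interpretation given to $f(R)$ in \cite{Ez} therefore survives an arbitrary
dependence on the curvature.

\section{Correspondence}

Result 1 leaves two possibilities: type IV in any dimension, and types II and
III in four dimensions. We shall realize both.

We first need some algebra. For tensors of rank three define
$$
(dX)_{abcd}=\nz_cX_{abd}-\nz_dX_{abc},\qquad
[X,Y]_{abcd}=X_{aec}Y^e{}_{bd}+Y_{aec}X^e{}_{bd}-(c\leftrightarrow d).
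$$
The curvature of $\Gamma=\Gamma^{(0)}+C$ is then
$$
R_{abcd}=\Rz_{abcd}+(dC)_{abcd}+\tfrac12[C,C]_{abcd}.              \eqno(10)
$$
The bracket is a sum of matrix commutators in the first two indices. It is
therefore symmetric in $ab$ when one of $X,Y$ is symmetric and the other
antisymmetric in those indices.

Let $\cN$ be the space of tensors with $X_{abc}=X_{bac}$. Let $\cS\subset\cN$
consist of the totally symmetric tensors, and $\cP\subset\cN$ of the tensors
$g_{ab}y_c$. Let $\cA$ be the space of totally antisymmetric tensors. The
bracket vanishes if one argument is in $\cP$. The orthogonal projection onto
tensors with the Riemann symmetries is
$$
(\Pi X)_{abcd}=\tfrac12(X_{[ab]cd}+X_{[cd]ab})-X_{[abcd]}          \eqno(11)
$$
for $X$ antisymmetric in $cd$. It annihilates tensors symmetric in $ab$. By the
cyclic identity it also annihilates $dA$ for $A\in\cA$.

For $Q^{abcd}$ antisymmetric in each pair, put
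$b_Q(X,Y)=Q^{abcd}[X,Y]_{abcd}$. We call $P$ {\it regular} if
$$
\mbox{(a) $b_P$ is nondegenerate on $\cS$,}\qquad
\mbox{(b) the kernel of $b_P$ on $\cN$ is $\cP$.}                  \eqno(12)
$$
Each condition says that a determinant, polynomial in $P$, is not zero.

Both conditions hold for the Einstein value
$P_E^{abcd}=\frac12(g^{ac}g^{bd}-g^{ad}g^{bc})$. Indeed, write $b_E$ for the
corresponding form and $x_e=X^a{}_{ea}$. On $\cN$,
$$
b_E(X,Y)=2(x_eg_{ab}-X_{aeb})Y^{eba}.                              \eqno(13)
$$
If this vanishes for all $Y\in\cN$, then $X_{aeb}-g_{ae}x_b$ is symmetric in
its first two indices and antisymmetric in its last two, so it is zero. This
proves (b). If $X\in\cS$ and (13) vanishes for all $Y\in\cS$, then
$X_{aeb}=x_{(e}g_{ab)}$. The trace gives $3x_e=(n+2)x_e$, so $X=0$. This proves
(a). Thus regular tensors form an open dense cone containing $P_E$. For $F(R)$
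we have $P=F'P_E$, and regularity means $F'\neq0$.

\medskip\noindent{\it Arbitrary dimension.}
Let $\Sigma\in\cS$ be an auxiliary tensor, to be eliminated below, and put
$$
M_{abc}=N_{abc}+A_{abc},\qquad
N_{abc}=\tfrac13(T_{abc}+T_{bac})+\Sigma_{abc},\qquad
A_{abc}=\tfrac12T_{[abc]} .                                        \eqno(14)
$$
This is the general element of $\cN\oplus\cA$ with $M_{abc}-M_{acb}=T_{abc}$.
The connection $\Gamma-M$ is therefore symmetric, and we denote its covariant
derivative by $D$. With nonzero constants $\kappa$ and $\mu$, we take
$$
f=F(g,\Pi\hat R)+\kappa\,g^{ab}D_aT_b+\mu\,A_{abc}A^{abc},\qquad
\hat R_{abcd}=R_{abcd}-\tfrac12[M,M]_{abcd}.                       \eqno(15)
$$
Since $D_aT_b=\nab_aT_b+M^c{}_{ba}T_c$, neither $g$ nor $\Sigma$ is
differentiated in (15).

To solve the field equations we introduce $Z_{abc}=\frac12D_cg_{ab}\in\cN$. The
Christoffel formula gives
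$$
\Gamma-M=\Gamma^{(0)}+K-Z,\qquad K_{abc}=Z_{bca}-Z_{acb}=-K_{bac}. \eqno(16)
$$
At fixed $g$, the change of variables from $(\Gamma,\Sigma)$ to
$(Z,N,A)\in\cN\oplus\cN\oplus\cA$ is algebraic and invertible. We insert
$C=K-Z+M$ in (10) and drop the terms annihilated by $\Pi$:
$$
\Pi\hat R=\Rz+\Pi\left(dK+\tfrac12[K,K]+\tfrac12[Z,Z]+[K,A]-[Z,N]\right).
                                                                   \eqno(17)
$$
The subtraction in $\hat R$ has removed every term quadratic in $M$. We also
have
$$
g^{ab}D_aT_b=\nz_aT^a+j_cT^c,\qquad j_c=2Z_{cb}{}^b-Z^b{}_{bc},\qquad
T_c=N^a{}_{ac}-N^a{}_{ca}.                                         \eqno(18)
$$
The divergence does not contribute to the field equations. Variation of $N$
gives $B(Z,\delta N)=0$ for all $\delta N\in\cN$, where
$$
B(Z,N)=b_P(Z,N)-\kappa\,j_c(Z)\,T^c(N)                             \eqno(19)
$$
and $P$ is evaluated at $\Pi\hat R$.

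The form $B$ is nondegenerate on $\cN$ when $P$ is regular. To see this,
suppose that $B(Z,\cdot)=0$ and first take $\delta N_{abc}=g_{ab}y_c$. Then
$b_P$ vanishes and $\delta T_c=(n-1)y_c$, so $j_c=0$. Hence $b_P(Z,\cdot)=0$,
and (12b) gives $Z_{abc}=g_{ab}y'_c$. For such a tensor $j_c=(2-n)y'_c$, so
$Z=0$.

The equation for $N$ thus says that $Z=0$, i.e.\ $D=\nz$. Then $K=0$, and the
equation for $A$, namely $b_P(K,\delta A)+2\mu A^{abc}\delta A_{abc}=0$, gives
$A=0$. By (17) we now have $\Pi\hat R=\Rz$, so $P$ depends on the metric alone.
Finally we vary $Z$, use
$P^{abcd}(d\,\delta K)_{abcd}=4P^{abcd}\nz_c\delta Z_{bda}$, and integrate by
parts:
$$
B(\delta Z,N)=-4\,(\nz_cP^{abcd})\,\delta Z_{bda}
\qquad\mbox{for all }\delta Z\in\cN .                              \eqno(20)
$$
This algebraic equation has exactly one solution $N[g]$, linear in
$\nz_cP^{abcd}$. Conversely, $Z=A=0$ and $N=N[g]$ solve all three equations for
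every metric with regular $P$. On this solution $\Gamma=\Gamma^{(0)}+N[g]$ and
$$
f=F(g,\Rz)+\kappa\nz_aT^a ,                                        \eqno(21)
$$
so the metric equation is that of (1).

It remains to remove $\Sigma$. At fixed $g$ and $\Gamma$ its equation is
algebraic:
$$
b_P(M,\delta\Sigma)=\kappa\,T^c\,\delta\Sigma_{cb}{}^b
\qquad\mbox{for all }\delta\Sigma\in\cS .                          \eqno(22)
$$
For $T=0$ it is solved by $\Sigma=0$. The Hessian of $f$ in $\Sigma$ is there
$-b_P|_{\cS}$, which is invertible by (12a). The implicit function theorem
gives a smooth solution $\Sigma(g,R^a{}_{bcd},T)$ near $T=0$. To fix a
covariant branch, we continue this solution along $sT$, $0\le s\le1$. We take
as its domain the open set on which the continuation reaches $s=1$ with
invertible Hessian throughout. Substitution in (15) gives
$$
f=f_0(g,R^a{}_{bcd},T)+\kappa\,g^{ab}\nab_aT_b,\qquad
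f_0|_{T=0}=F(g,\Pi R_{abcd}).                                      \eqno(23)
$$
The solutions of (23) are exactly the solutions of (15) that lie on this
branch. Since $N[g]$ tends to zero with $\nz_cP^{abcd}$, local uniqueness in
the implicit function theorem puts the solution (20) on the branch when
$\nz_cP^{abcd}$ is small. We arrive at the general correspondence.

\medskip\noindent{\bf Result 2.} {\it Let $n\ge3$ and let $F$ be arbitrary. For
any $S_m[g,\psi]$, the solutions of (15) with regular $P$ are in one-to-one
correspondence with the solutions of (1) with regular $P$, with the same $g$
and $\psi$. The Lagrangian (23), which contains only $g$ and $\Gamma$, is a
first order form of $F$ on an open set containing all metrics with regular $P$
and sufficiently small $\nz_cP^{abcd}$. Its connection equation has no other
solution with regular $P$.}

\medskip
The required smallness is pointwise, with a bound depending on the curvature.
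Only the last term of (23) is not of type III, and by Result 1 no choice of
$f_0$ can replace it for a nonlinear $F(R)$ when $n\ge5$.

\medskip\noindent{\it Four dimensions: closed form.}
For $n=4$ the auxiliary tensor and the smallness condition can both be avoided.
Let $\eps_{abcd}$ be the Levi-Civita tensor, with
$\eps^{abcd}\eps_{abce}=-6\delta^d_e$. In this construction $D$ denotes the
covariant derivative of the symmetric part $\Gamma^a{}_{(bc)}$, and $R(D)$ its
curvature tensor. We take
$$
f=F\big(g,\Pi R(D)\big)+\kappa\,\eps^{abcd}g_{ae}D_bT^e{}_{cd}
+\mu\,T_aT^a ,                                                     \eqno(24)
$$
which is of type IV. As variables we use $T$ and $Z_{abc}=\frac12D_cg_{ab}$.
Then $\Pi R(D)$ is given by (17) with $N=A=0$. The density
$\sqrt{-g}\,\eps^{abcd}$ is covariantly constant for every connection, so the
middle term of (24) equals
$$
-2\kappa\,\eps^{abcd}Z_{eab}T^e{}_{cd}                             \eqno(25)
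$$
up to a divergence. This is a form of the Nieh--Yan identity with nonmetricity
(see \cite{NY} and eq.\ (2.7) of \cite{LORR}).

Variation of the torsion gives
$$
\kappa\,\eps^{abcd}Z_{eab}=\mu\,\delta_e^{[c}T^{d]} .              \eqno(26)
$$
On contracting $e$ with $c$ the left side vanishes, so $T^d=0$. Then
$Z_{e[ab]}=0$, which means that $Z\in\cS$ and $K=0$. Next we vary $Z$ within
$\cS$. This changes neither $K$ nor (25), and gives $b_P(Z,\delta Z)=0$ with
$P$ evaluated at $\Pi R(D)$. Under (12a), $Z=0$. A general variation of $Z$ now
gives
$$
\left(2\nz_cP^{abce}-\kappa\,\eps^{abcd}T^e{}_{cd}\right)\delta Z_{eab}=0 .
                                                                   \eqno(27)
$$
The tensor in parentheses is antisymmetric in $ab$, and by (27) also in $ae$.
It is therefore totally antisymmetric. But its totally antisymmetric part
vanishes, by the cyclic identity for $P$ and by $T_d=0$. Hence it is zero, and
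$$
\Gamma^a{}_{(bc)}=\Gamma^{(0)a}{}_{bc},\qquad
T^a{}_{bc}=-{1\over2\kappa}\,\eps_{bcde}\,\nz_hP^{deha}.           \eqno(28)
$$
Conversely, this torsion is traceless by the cyclic identity, so (28) solves
(26) and (27) for every metric. On (28), $f$ equals $F(g,\Rz)$ up to a
divergence. Thus we have the following.

\medskip\noindent{\bf Result 3.} {\it For $n=4$ and arbitrary $F$, the
Lagrangian (24) is a first order form of $F$ on all metrics for which $F$ is
defined. The connection (28) is the only solution of the connection equation on
which (12a) holds.}

\medskip
As a check, the derivative of the middle term of (24) with respect to $g_{ae}$,
at fixed $\sqrt{-g}\,\eps^{abcd}$, becomes $2\nz_b\nz_cP^{(a|bc|e)}$ on (28).
This is the fourth order term of the metric field equations which the usual
Palatini variation misses.

\medskip\noindent{\it Four dimensions: type III.}
The derivative of the torsion can also be avoided for $n=4$. We return to the
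variables (14) and (16) and take
$$
f=F(g,\Pi\hat R)+\kappa\,\eps^{abcd}\hat R_{abcd}.                 \eqno(29)
$$
By (10), $\hat R=R(D)+dM+[K-Z,M]$. On contraction with $\eps^{abcd}$, the first
term vanishes by the cyclic identity and the second is a divergence. Variation
of $N$ and $A$ therefore gives $B'(Z;\delta N,\delta A)=0$, where
$$
B'(Z;N,A)=b_Q(Z,N)-b_Q(K,A),\qquad Q=P+\kappa\eps .                \eqno(30)
$$
This pairs $\cN$ with $(\cN/\cP)\oplus\cA$, and both spaces have dimension 40.
If the pairing is nondegenerate, then $Z=0$. Equation (20), with $B'$ in place
of $B$, then fixes $A$ and fixes $N$ modulo $\cP$. The remaining freedom is the
projective transformation $\Gamma^a{}_{bc}\to\Gamma^a{}_{bc}+\delta^a_by_c$. On
the solution, (29) equals $F(g,\Rz)$ up to a divergence.

We show that the pairing is nondegenerate for $P=\phi P_E$, $\phi\neq0$. Write
$\cN=\cP\oplus\cS\oplus\cN_0$, where $\cN_0$ consists of the traceless tensors
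with no totally symmetric part. On $\cN$ we have
$b_\eps(X,Y)=4\eps^{abcd}X_{aec}Y^e{}_{bd}$, which vanishes if $X\in\cS$. By
(13), $\cS$ and $\cN_0$ are orthogonal for $b_E$. For any real $\beta$ the form
$\phi b_E+\beta b_\eps$ is therefore block diagonal, and it is nondegenerate on
$\cS$. On $\cN_0$ it is not zero, because its parity even part $\phi b_E$ is
not zero. The space $\cN_0$ is the representation
$(\frac32,\frac12)+(\frac12,\frac32)$ of the proper Lorentz group, which is
irreducible over the reals, so a nonzero invariant form on it is nondegenerate.
Consequently
$$
\mbox{the kernel of $\phi b_E+\beta b_\eps$ on $\cN$ is $\cP$.}    \eqno(31)
$$
For $K_{abc}=g_{ac}k_b-g_{bc}k_a$ and $A_{abc}=\eps_{abcd}s^d$, direct
contraction gives
$$
b_E(K,K)=-12k^2,\qquad b_E(A,A)=12s^2,\qquad b_\eps(K,A)=24\,k\cdot s,
                                                                   \eqno(32)
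$$
and the other three products vanish. Now let $B'(Z;\cdot,\cdot)=0$. By (31),
$Z_{abc}=g_{ab}y_c$, so $K$ has the above form with $k=-y$. By (32),
$y\cdot s=0$ for all $s$, and $Z=0$.

Nondegeneracy persists for $P$ near $\phi P_E$. The last term of (29) does not
depend on $\Sigma$, since $b_\eps(\Sigma,\cdot)=0$, and $\Sigma$ is eliminated
as before. This gives the following.

\medskip\noindent{\bf Result 4.} {\it For $n=4$ every $F$ has a first order
form of type III, on the metrics for which $P$ is near a nonzero multiple of
$P_E$ and $\nz_cP^{abcd}$ is sufficiently small. For such $P$ the connection is
unique up to projective transformations.}

\medskip
We close this section with four examples.

\medskip\noindent(i) {\it Lovelock gravity.}
Here $\nz_cP^{abcd}=0$, and (20) gives $\Gamma=\Gamma^{(0)}$, in agreement with
\cite{Lov}. In other theories the torsion is linear in $\nz_cP^{abcd}$.

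\medskip\noindent(ii) $F=R+\xi R^2+\eta\,W_{abcd}W^{abcd}$, $n=4$, with $W$ the
Weyl tensor.
The Lagrangian (24) is polynomial in $\Gamma$ and $\del\Gamma$. We have
$P=(1+2\xi R)P_E+2\eta W$, and (28) becomes
$$
T^a{}_{bc}=-{1\over\kappa}\,\eps_{bcde}
\left(\xi\,g^{ea}\del^d\Rz+\eta\,\nz_hW^{deha}\right).             \eqno(33)
$$
The full nonlinear equations of quadratic gravity \cite{Stelle}, with both the
scalar and the massive spin two mode, follow from this first order action.

\medskip\noindent(iii) $F=F(R)$, $n=4$.
Here type II suffices. This case rests on the result of \cite{LORR} (section
2.4) that $\phi R+H\tilde R$, with $\tilde R=\frac12\eps^{abcd}R_{abcd}$,
reproduces the metric coupling $\phi\Rz$ when $\phi^2=1+2H$. We include it to
complete the comparison with Result 1. Define
$$
f(R,\tilde R)=F(\chi)+\phi\,(R-\chi)+H\tilde R,\qquad
\phi=F'(\chi),\quad H=\tfrac12(\phi^2-1),                          \eqno(34)
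$$
where $\chi$ solves $\chi=R+F'(\chi)\tilde R$ near $\tilde R=0$. Then
$df=\phi\,dR+H\,d\tilde R$, so the connection equation is that of
$\phi R+H\tilde R$ at fixed $\phi$.

Write $C=K+A+C'$ with $K$ and $A$ as in (32). The remainder $C'$ is the sum of
an element of $\cN$ and a traceless tensor, antisymmetric in $ab$, with no
totally antisymmetric part. With $q_a=k_a-is_a$, equations (10) and (32) give
$$
R+i\tilde R=\Rz-6(\nz_aq^a+q_aq^a)+(\mbox{terms quadratic in }C'). \eqno(35)
$$
For $\phi\ne0$ the equation for $C'$ gives $C'\in\cP$. This follows from (31)
and from the same irreducibility argument for the traceless part, on which
$b_E(X,X)=X_{abc}X^{abc}$. The equation for $q$ is
$\del_a\zeta=2\zeta q_a$, where $\zeta=\phi-iH=-\frac i2(\phi+i)^2$. Hence
$q_a=\del_a\phi/(\phi+i)$ and $R+i\tilde R=\Rz-6\Box\phi/(\phi+i)$, with $\Box$
the Levi-Civita wave operator. It follows that $\chi=R+\phi\tilde R=\Rz$ and
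$f=F(\Rz)-3\Box\phi$, which proves (4) on the branch chosen for $\chi$. For
$F=R+\xi R^2$ one finds
$$
f=R+{\xi\,(R+\tilde R)^2\over1-2\xi\tilde R}.                      \eqno(36)
$$

\medskip\noindent(iv) $F=R-2\Lambda+\cdots$, where the dots denote any fixed
smooth terms of at least second order in the curvature.
Since $g$ is undifferentiated in (23) and (24), it can itself be eliminated.
For small $\Lambda\neq0$ there is a vacuum $\bar g$ of constant curvature, with
$\bar R_{ab}=\lambda\bar g_{ab}$ and $2\Lambda=(n-2)\lambda+O(\lambda^2)$. On
it $P$ is regular and $T=0$. Keep $\Gamma$ at its vacuum value and put
$g=\bar g\,e^h$. To second order in $h$,
$$
\sqrt{-g}\,f=\lambda\sqrt{-\bar g}
\left[2+\tfrac12{\rm tr}\,h^2-\tfrac14({\rm tr}\,h)^2+O(\lambda)\right].
                                                                   \eqno(37)
$$
The quadratic form is nondegenerate for $n\ge3$ and small $\lambda$. By the
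implicit function theorem the metric equation has a unique local solution
$g=g(\Gamma,\del\Gamma)$ near the vacuum. Substitution gives a Lagrangian
density depending on $\Gamma$ and $\del\Gamma$ alone. Its field equation is the
connection equation at this $g$. By Result 2 or 3, its solutions near the
vacuum are in one-to-one correspondence with the vacuum solutions of (1) near
$\bar g$. Nearness refers to finitely many derivatives at each point. The
argument applies to any $F$ and any constant curvature vacuum at which $P\ne0$
and the Hessian in $g$ is nondegenerate.

This extends the purely affine formulation of Einstein gravity \cite{FK} to
higher-curvature gravity. It may be compared with \cite{Pop}, where a symmetric
connection is used and an affine form of $F(R)$ gravity requires a redefinition
of the metric.

\section{Summary and discussion}

We have constructed a first order Lagrangian for every second order theory
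$F(g,R_{abcd})$ in $n\ge3$ dimensions. The Lagrangians (23) and (24) reduce to
$F$ when the connection is the Christoffel symbol. Each is therefore a single
Lagrangian whose metric and Palatini variations give the same equations for the
metric. This does not conflict with the characterization of Lovelock gravity in
\cite{Lov}, which requires the connection itself to be the Christoffel symbol.

The theories that possess a first order form of each type, on the domains
stated above, are as follows.
\begin{center}
\begin{tabular}{c|l|l}
type & $n=4$ & $n\ge5$\\ \hline
I   & no nonlinear $F(R)$ & no nonlinear $F(R)$\\
II  & every $F(R)$ (based on \cite{LORR}) & no nonlinear $F(R)$\\
III & every $F(g,R_{abcd})$ & no nonlinear $F(R)$\\
IV  & every $F(g,R_{abcd})$ & every $F(g,R_{abcd})$
\end{tabular}
\end{center}
For the $F(R)$ theories considered in \cite{Ez}, the existence of a first order
form with the same metric is thus decided for each type and every $n\ge4$.

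Some restrictions should be kept in mind. The equivalence is classical, and
matter is assumed not to couple to the independent connection. We do not claim
uniqueness where $P$ fails to be regular; additional connections are already
known in pure Gauss--Bonnet--Palatini gravity \cite{JJO}. The elimination of
$\Sigma$, $\chi$ or $g$ is local, as Legendre transformations usually are,
although Result 3 needs no such step.

We have not decided whether, in four dimensions, a Lagrangian of type II can
reproduce a theory with a massive spin two mode, such as example (ii). The
extension to Lagrangians containing derivatives of the curvature also remains
open.

\end{document}
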